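\documentclass[10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mloc}{\mathrm{MLoc}}
\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\mlloc}{\mathbb{ML}\mathrm{oc}}
\newcommand{\llag}{\mathbb{L}\mathrm{ag}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\jet}{\mathrm{j}}
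\newcommand{\ot}{\widehat{\otimes}}
\DeclareMathOperator{\supp}{supp}

\title[Factorization algebras in pAQFT by inclusion--exclusion]{The factorization algebra of a perturbative algebraic quantum field theory, by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwilliam and Rejzner showed that the multilocal observables of a perturbative algebraic quantum field theory form a factorization algebra. We give a simpler proof. Multiplying the fields by bump functions and applying inclusion--exclusion splits a multilocal functional along any Weiss cover, and this splitting contracts the \v{C}ech complex. The same contraction shows that the quantum observables are a homotopy factorization algebra, and it applies to uncompleted polynomials in local functionals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

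Perturbative algebraic quantum field theory (pAQFT) constructs the observables of a Lorentzian theory by Epstein--Glaser renormalization \cite{BDF}, and it treats gauge symmetry with the Batalin--Vilkovisky (BV) formalism \cite{FR,FR3}. In the approach of Costello and Gwilliam \cite{CoGw}, observables form a factorization algebra, so they obey a local-to-global principle for Weiss covers. After comparing the two approaches for free theories \cite{GR20}, Gwilliam and Rejzner proved that the observables of an interacting pAQFT obey this principle too \cite{GR22}.

Their argument glues integrands and then passes to functionals. It must therefore control the kernel of integration. This brings in the variational bicomplex, a diagram chase, and an identification of multilocal functionals with symmetric group coinvariants. Spectral sequences are then used to incorporate the differentials.

In this paper we cut the functionals themselves into pieces. Let $\chi_1,\dots,\chi_N$ be a partition of unity near the support of a functional $F$. For $I\subset\{1,\dots,N\}$, set
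\[
(P_IF)(\phi)=\sum_{J\subset I}(-1)^{|I\setminus J|}\,F\Big(\sum_{i\in J}\chi_i\phi\Big).
\]
These pieces add up to $F$. If $F$ is an integral over $m$ spacetime points, then $P_IF=0$ unless $m$ points suffice to meet the supports of all the $\chi_i$ with $i\in I$. For a fine partition, each piece thus lives near at most $m$ points, and so inside one member of a given Weiss cover. The operators $P_I$ are linear and make no reference to an integrand. They can therefore replace a partition of unity in the usual contraction of a \v{C}ech complex.

\begin{rem}
Several ingredients are borrowed. Brunetti, D\"utsch and Fredenhagen used signed sums of this kind to split a local functional into terms of small support \cite[Lemma 3.2]{BDF}; this is the case $m=1$, and the closest precedent for our argument. The $P_I$ are cross-effects in the sense of Eilenberg and Mac Lane \cite{EM}, and their vanishing is analogous to the polynomiality condition of Weiss \cite{Weiss}. Contracting a \v{C}ech complex with a partition of unity, and using a Weiss cover of $U$ to cover $U^m$, are standard \cite{CoGw}. Our contribution is to combine these ideas into a descent criterion that applies directly to functionals.
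\end{rem}

\subsection{The main theorems}

We prove the two theorems of \cite[\S1.1]{GR22}. Here $\mloc$ denotes multilocal functionals and $\mlloc$ denotes multilocal differential forms.

\begin{thm}\label{thm:cl}
For a classical BV theory with action $S$, the complexes $(\mloc(U),\Qcal_S)$, with $\Qcal_S=\{S,-\}$, form a strict factorization algebra. The complexes $(\mlloc(U),\dR+\delta_S)$, where $\delta_S$ lifts $\Qcal_S$, form a homotopy factorization algebra.
\end{thm}

\begin{thm}\label{thm:q}
If the theory admits a BV quantization in the sense of \cite{FR3}, then the complexes
\[
\Obs^q(U)=\big(\mloc(U)[[\hbar,\lambda]],\ \hat s=\Qcal_S-i\hbar\Delta\big)
\]
form a strict factorization algebra of complete $\CC[[\hbar,\lambda]]$-modules. Here $\lambda$ is the coupling constant and $\Delta$ is the renormalized BV Laplacian.
\end{thm}

The formula for $\hat s$ in \cite{GR22} also lists a de Rham term, which acts as zero on functionals. The complex of forms used there involves a mapping cone, which we treat in Section~\ref{sec:cone}.

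The proof gives two further results. First, all three factorization algebras satisfy both strict and homotopy descent. In particular we obtain a homotopy factorization algebra of quantum observables, whose construction is left open in \cite[\S1.1]{GR22}. We neither need nor construct a quantum differential on forms. Second, the statements about functionals also hold for the smaller algebra $\pol$ of polynomials in local functionals used in \cite{FR,FR3}. This answers a question raised in \cite[\S3.1]{GR22}.

\subsection{Overview of the paper}

Section~\ref{sec:descent} proves the descent criterion, and Section~\ref{sec:mloc} checks it for functionals and for forms. These two short sections contain the local-to-global argument. Sections~\ref{sec:cl} and~\ref{sec:q} verify that the classical and quantum differentials are local.

No result of \cite{GR22} is used. As in that paper, the anomalous master Ward identity is an input, since it defines $\Delta$. Functional analysis enters only in Section~\ref{sec:ext}, where we extend $\hat s$ from $\pol$ to $\mloc$. That step is also needed in \cite{GR22}, but is not written out there.

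\section{Weiss descent}\label{sec:descent}

Let $X$ be an oriented manifold of dimension $n\geq1$. We write $O\Subset U$ if $O$ is open and has compact closure in the open set $U$. Every sign $\pm$ is a Koszul sign.

\subsection{Factorization algebras}

A \emph{filtered family} $\Fcal$ consists of graded subspaces $\Fcal_m(U)$ of a fixed graded vector space, increasing in $m\geq0$ and in the open set $U\subset X$, such that $\Fcal_m(U)=\bigcup_{O\Subset U}\Fcal_m(O)$. Put $\Fcal(U)=\bigcup_m\Fcal_m(U)$. A \emph{differential} on $\Fcal$ is a square-zero operator $q$ of degree one on $\Fcal(X)$ that preserves every $\Fcal_m(U)$.

In our examples the $\Fcal(U)$ are unital subalgebras of a graded-commutative algebra $\Fcal(X)$. We call a differential \emph{local} if
\begin{equation}\label{eq:leibniz}
q(FG)=(qF)G\pm F(qG)\qquad\text{for }F\in\Fcal(U),\ G\in\Fcal(U'),\ U\cap U'=\emptyset .
\end{equation}
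In that case multiplication is a cochain map $\Fcal(U_1)\otimes\dots\otimes\Fcal(U_k)\to\Fcal(U)$ for disjoint opens $U_j\subset U$. These maps are associative, symmetric and unital, so they make $(\Fcal,q)$ a prefactorization algebra.

An open cover $\{U_a\}$ of $U$ is a \emph{Weiss cover} if each finite subset of $U$ lies in some $U_a$. Take anticommuting symbols $e_a$ of degree $-1$. The augmented \v{C}ech complex is
\[
\check C=\bigoplus_{p\geq-1}\check C_p,\qquad \check C_{-1}=\Fcal(U),\qquad
\check C_p=\bigoplus_{a_0<\dots<a_p}e_{a_0}\cdots e_{a_p}\otimes\Fcal(U_{a_0}\cap\dots\cap U_{a_p}),
\]
for any total order on the indices. Its differential $\partial$ is induced by the odd derivation $e_a\mapsto1$. (This alternating complex is naturally homotopy equivalent to the one that allows repeated indices.) A prefactorization algebra is a \emph{strict factorization algebra} if $\check C_1\to\check C_0\to\Fcal(U)\to0$ is exact for every Weiss cover. It is a \emph{homotopy factorization algebra} if $(\check C,\partial+q)$ is acyclic for every Weiss cover.

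\subsection{Cutoffs}

\begin{df}
\emph{Cutoffs} on a filtered family are linear operators $R_\chi$ of degree zero on $\Fcal(X)$, one for each $\chi\in C^\infty_c(X,\RR)$, with the following properties.
\begin{enumerate}[{\bf (R1)}]
\item $R_\chi\Fcal_m(U)\subset\Fcal_m(U\cap U')$ whenever $\supp\chi\subset U'$.
\item $R_\chi$ is the identity on $\Fcal_m(U)$ whenever $\chi=1$ on $U$.
\item For a finite family $(\chi_i)_{i\in I}$, write $\chi_J=\sum_{i\in J}\chi_i$. The operator
\[
P_I=\sum_{J\subset I}(-1)^{|I\setminus J|}R_{\chi_J}
\]
vanishes on $\Fcal_m(U)$ unless some set of at most $m$ points of $U$ meets every $\supp\chi_i$, $i\in I$.
\end{enumerate}
\end{df}

The operator $R_\chi$ need not depend linearly on $\chi$, and it need not commute with the differential.

\begin{prop}\label{prop:descent}
Let $\Fcal$ be a filtered family with cutoffs and a differential $q$. For every Weiss cover, both $(\check C,\partial)$ and $(\check C,\partial+q)$ are acyclic. Hence, if $q$ is local, $(\Fcal,q)$ is both a strict and a homotopy factorization algebra.
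\end{prop}

\begin{proof}
For $m\geq1$ and $O\Subset U$, let $C\subset\check C$ be the \v{C}ech complex of $U'\mapsto\Fcal_m(U'\cap O)$. It is preserved by $\partial$ and $q$. Every element of $\check C$ lies in such a subcomplex, so it suffices to show that $C$ is acyclic.

Fix a metric on $X$. The open sets $U_a^m$ cover the compact set $\overline O{}^m$. By the Lebesgue number lemma, there is an $\varepsilon>0$ such that the $\varepsilon$-neighborhood of any set of at most $m$ points of $O$ lies in some $U_a$. Choose $\chi_1,\dots,\chi_N$ with supports of diameter less than $\varepsilon$ and with sum $1$ on $O$. Inclusion--exclusion and (R2) give
\[
\sum_{I\subset\{1,\dots,N\}}P_I=R_{\chi_1+\dots+\chi_N}=\id\qquad\text{on }\Fcal_m(O).
\]
Discard those $I$ for which $P_I$ vanishes on $\Fcal_m(O)$. For each remaining $I$, (R3) and the choice of $\varepsilon$ provide an index $a(I)$ with $\supp\chi_i\subset U_{a(I)}$ for all $i\in I$. By (R1), $P_I$ maps $\Fcal_m(U'\cap O)$ into $\Fcal_m(U_{a(I)}\cap U'\cap O)$ for every $U'$. Therefore
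\[
\eta=\sum_Ie_{a(I)}\otimes P_I
\]
is an operator on $C$, where $e_a$ acts by left multiplication. Since $\partial e_a+e_a\partial=1$, we have $\partial\eta+\eta\partial=\id$. So $(C,\partial)$ is acyclic.

For the total differential we get
\[
(\partial+q)\eta+\eta(\partial+q)=\id+\nu,\qquad \nu=\sum_Ie_{a(I)}\otimes(P_Iq-qP_I).
\]
The operator $\nu$ is nilpotent, because the finitely many $e_{a(I)}$ anticommute. Thus $\id+\nu$ is invertible and null-homotopic, and $(C,\partial+q)$ is acyclic.
\end{proof}

\section{Multilocal functionals}\label{sec:mloc}

Let $E\to X$ be a graded vector bundle of finite rank, with space of smooth sections $\Ecal$. We handle the grading in the usual way. A \emph{field} is a section of $E\otimes\Lambda$ of degree zero, where $\Lambda$ is an auxiliary finite-dimensional graded-commutative local $\RR$-algebra. Functions of fields take values in $\Lambda\otimes\CC$ and are natural in $\Lambda$.

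A \emph{Lagrangian form} $\alpha$ assigns to each field $\phi$ a differential form $\alpha(\phi)$ on $X$ whose coefficients are smooth functions of the jet $\jet_k\phi(x)$, for some $k$. Its support is the closure of the set of $x$ at which $\alpha(\phi)(x)\neq0$ for some $\phi$. A \emph{density} is a Lagrangian form of top degree. It is \emph{reduced} if $\alpha(0)=0$. Lagrangian forms are compactly supported unless we say otherwise.

One may restrict to fiberwise analytic or to polynomial coefficients. The cutoffs below preserve each of these classes, so we may work in any of them on which the differentials are defined.

\subsection{Multilocal functionals, the strict version}

For densities $\alpha=(\alpha_1,\dots,\alpha_k)$ and $h\in C^\infty(X^k)$, define
\[
F_{h,\alpha}(\phi)=\int_{X^k}h\cdot\alpha_1(\phi)\boxtimes\dots\boxtimes\alpha_k(\phi).
\]
The case $k=0$ gives the constants, and $k=1$ gives the \emph{local functionals}. Call $h$ a \emph{product} if $h=f_1\otimes\dots\otimes f_k$. Products span a dense subspace of $C^\infty(X^k)$.

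\begin{df}
Let $\mloc_m(U)$ be the span of the functionals $F_{h,\alpha}$ with $k\leq m$ and all $\supp\alpha_j\subset U$. Let $\pol_m(U)$ be the span of those for which $h$ is a product.
\end{df}

These are filtered families, and $\mloc(U)$ and $\pol(U)$ are algebras under pointwise multiplication. The first consists of the thickened multilocal functionals of \cite[\S3.1]{GR22}, regarded as functions of the field. The second is the algebra generated by local functionals.

We will use the following \emph{reduction}. Write each $\alpha_j$ as $\alpha_j(0)$ plus a reduced density, expand, and integrate $h$ against the field-independent factors. This expresses $F_{h,\alpha}$ as a sum of terms involving only reduced densities. It increases neither $k$ nor the supports, and it takes products to products.

\begin{lemma}\label{lem:functionals}
The operators $(R_\chi F)(\phi)=F(\chi\phi)$ are cutoffs on $\mloc$ and on $\pol$.
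\end{lemma}

\begin{proof}
It suffices to consider $F=F_{h,\alpha}$ with $k\leq m$ reduced densities supported in $U$. The operator $R_\chi$ replaces $\alpha_j$ by $\phi\mapsto\alpha_j(\chi\phi)$. This is a density supported in $\supp\alpha_j\cap\supp\chi$, and it equals $\alpha_j$ if $\chi=1$ on $U$. That proves (R1) and (R2).

For (R3), suppose that no set of at most $m$ points of $U$ meets all the $\supp\chi_i$. Given $(x_1,\dots,x_k)\in U^k$, there is then an $i\in I$ such that $\chi_i$ vanishes near every $x_j$. In the integrand of $P_IF$ at this point, the terms indexed by $J$ and $J\cup\{i\}$ cancel, for each $J\not\ni i$. Off $U^k$ every term is zero. So $P_IF=0$.
\end{proof}

\subsection{Multilocal functionals, the dg version}

Let $\llag^{[k]}(U)$ be the span of the maps
\[
(\phi_1,\dots,\phi_k)\longmapsto h\cdot\alpha_1(\phi_1)\boxtimes\dots\boxtimes\alpha_k(\phi_k)\in\Omega^\bullet_c(X^k)[kn],
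\]
where $h\in C^\infty(X^k)$ and the $\alpha_j$ are Lagrangian forms of any degree supported in $U$. The de Rham differential $\dR$ acts on this space. The symmetric group $\mathfrak S_k$ permutes points and fields together, with the Koszul signs of $\Omega^\bullet_c(X)[n]^{\otimes k}$.

\begin{df}
The \emph{multilocal differential forms} are $\mlloc_m(U)=\bigoplus_{k\leq m}\llag^{[k]}(U)_{\mathfrak S_k}$.
\end{df}

Taking coinvariants is exact, so $\mlloc$ is a filtered family. The product $\boxtimes$ makes each $\mlloc(U)$ a graded-commutative algebra, on which $\dR$ is a derivation. Setting all $\phi_j$ equal and integrating the top-degree component gives a surjection of algebras $\int:\mlloc(U)\to\mloc(U)$. By Stokes' theorem, $\int\circ\,\dR=0$.

\begin{lemma}\label{lem:forms}
Multiplication by $\chi(x_1)\cdots\chi(x_k)$ on $\llag^{[k]}$ defines cutoffs on $\mlloc$.
\end{lemma}

\begin{proof}
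This function is symmetric, so it acts on coinvariants. It replaces each $\alpha_j$ by $\chi\alpha_j$, which gives (R1) and (R2). Its value at $(x_1,\dots,x_k)$ depends only on the values of $\chi$ at the $x_j$. So the cancellation in Lemma~\ref{lem:functionals} gives (R3).
\end{proof}

Nothing changes in this lemma if we allow arbitrary smooth functions on $(J^rE)^k$ as coefficients.

\section{The classical observables}\label{sec:cl}

A \emph{classical BV theory} consists of a symplectic pairing of degree $-1$ on $E$, with values in densities, and a density $\Lcal$ of degree zero and arbitrary support, which defines the action $S$. The pairing gives the antibracket $\{-,-\}$. It also turns the Euler--Lagrange expression of $\Lcal$ into a vector field $Q$ of degree one on $\Ecal$, whose value $Q(\phi)(x)$ depends only on a finite jet of $\phi$ at $x$. The theory is required to satisfy the classical master equation $Q^2=0$. The operator $\Qcal_S=\{S,-\}$ is differentiation along $Q$.

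\subsection{The factorization algebras of classical observables}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
By the chain rule, the derivative $Q\alpha$ of a Lagrangian form along $Q$ is a Lagrangian form supported in $\supp\alpha$. We have
\[
\Qcal_SF_{h,\alpha}=\sum_j\pm F_{h,(\alpha_1,\dots,Q\alpha_j,\dots,\alpha_k)},
\]
so $\Qcal_S$ preserves $\mloc_m(U)$ and $\pol_m(U)$. It is a square-zero derivation, hence a local differential.

On $\llag^{[k]}(U)$, let $\delta_S$ be differentiation along the vector field $(Q,\dots,Q)$ on $\Ecal^k$. It again replaces one $\alpha_j$ at a time by $Q\alpha_j$. It squares to zero and commutes with $\mathfrak S_k$. It anticommutes with $\dR$, which acts only on the values of a map $\Ecal^k\to\Omega^\bullet_c(X^k)$. Thus $\dR+\delta_S$ is a square-zero derivation preserving each $\mlloc_m(U)$, and so a local differential. The chain rule gives $\int\circ\,\delta_S=\Qcal_S\circ\int$.

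Now apply Proposition~\ref{prop:descent}, with the cutoffs of Lemmas~\ref{lem:functionals} and~\ref{lem:forms}.
\end{proof}

\subsection{Removing the field-independent forms}\label{sec:cone}

In \cite[\S3.2]{GR22}, the complex $\llag^{[k]}(U)$ is replaced by the cone of the inclusion $\Omega^\bullet_c(U^k)[kn]\to\llag^{[k]}(U)$ of the field-independent forms. Multiplication by $\chi(x_1)\cdots\chi(x_k)$ acts on both summands of the cone and satisfies (R1)--(R3) on each. So Proposition~\ref{prop:descent} gives strict and homotopy descent for that complex as well, with or without coinvariants.

The product needs more care, because the field-independent forms are not an ideal and $\boxtimes$ does not pass to the cones as it stands. Suppose that $Q(0)=0$, as in perturbation theory around a solution. For $k\geq1$, set $\bar\omega=\omega-\omega(0,\dots,0)$ on the summand $\llag^{[k]}(U)$ and $\bar\omega=0$ on the other summand. This is a cochain map from the cone to $\llag^{[k]}(U)$, and it fixes the forms that vanish at the zero fields. Hence $(\omega,\omega')\mapsto\bar\omega\boxtimes\bar\omega'$ is an associative product on the cones that obeys the Leibniz rule. It is graded commutative on coinvariants. With $\CC$ as the summand $k=0$, we again obtain a homotopy factorization algebra. The version without cones needs no condition on $Q(0)$.

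\section{The quantum observables}\label{sec:q}

Write $\Lcal=\Lcal_0+\lambda\Lcal_{\rm int}$, where $\Lcal_0$ is quadratic and $\Lcal_{\rm int}$ may be a power series in $\lambda$. Let $S_0$ be the free action and $s_0=\{S_0,-\}$, so that $s_0^2=0$. The Lorentzian structure enters only through the data recalled next.

\subsection{The anomalous master Ward identity}

A BV quantization in the sense of \cite{FR3} provides a time-ordering operator and anomaly maps. The time-ordering operator $\TT=\id+O(\hbar)$ is a $\CC[[\hbar]]$-linear map from $\pol(X)[[\hbar]]$ to power series of smooth functionals. The anomaly maps $A_k$, $k\geq1$, are graded symmetric $k$-linear maps of degree one from local functionals to power series in $\hbar$ of local functionals. For a local functional $F$ of degree zero, possibly with auxiliary graded coefficients, put
\[
M(F)=s_0F+\tfrac12\{F,F\}-i\hbar A(F),\qquad A(F)=\sum_{k\geq1}\tfrac1{k!}A_k(F,\dots,F).
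\]
We use the following properties.

\begin{enumerate}[{\bf (Q1)}]
\item {\bf Anomalous master Ward identity.} As formal series in $F$,
\[
s_0\TT(e^{iF/\hbar})=\tfrac i\hbar\,\TT\big(e^{iF/\hbar}M(F)\big).
\]
\item {\bf Locality of the anomaly.} Fix densities $\alpha_1,\dots,\alpha_k$. For $f_j\in C^\infty(X)$, each coefficient of $A_k(\int f_1\alpha_1,\dots,\int f_k\alpha_k)$ is a finite sum of terms
\[
\int_X(D_1f_1)\cdots(D_kf_k)\,\beta .
\]
The differential operators $D_j$ and the densities $\beta$ do not depend on the $f_j$, and $\supp\beta\subset\bigcap_j\supp\alpha_j$.
\item {\bf Quantum master equation.} For each $O\Subset X$ there is a $V=\lambda\int\Vcal$ of degree zero, with $\Vcal$ compactly supported and equal to $\Lcal_{\rm int}$ on $O$, such that the coefficients of $M(V)$ lie in $\pol_1(X\setminus\overline O)$.
\end{enumerate}

Properties (Q1) and (Q2) hold for Epstein--Glaser time-ordered products, by Brennecke and D\"utsch \cite[Theorem~7]{BreDue} and Hollands \cite[Proposition~3]{H}; see \cite{FR3} for the present formulation. Nonpolynomial densities are included because each order in $\hbar$ involves only finitely many of their Taylor coefficients in the fields \cite{BDF}. Property (Q3) is the condition for a quantization to exist. The master equation of \cite[\S6.2]{GR22} asks for vanishing on all of $X$ once the action is cut off, and it implies (Q3).

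\subsection{The differential on polynomials}

\begin{lemma}\label{lem:pol}
The quantum BV operator $\hat s$ is a power series in $\hbar$ and $\lambda$ whose coefficients preserve each $\pol_m(U)$. It satisfies \eqref{eq:leibniz}, squares to zero, and equals $\Qcal_S$ modulo $\hbar$.
\end{lemma}

\begin{proof}
Fix $O$ and $V$ as in (Q3), and put $W=M(V)$. Let $\ell_k$ be the $k$th derivative of $M$ at $V$. The operator $s_0$ and the antibracket have the form described in (Q2), and hence so does each coefficient of $\ell_k$.

Since $\TT=\id+O(\hbar)$, it is injective. Following \cite{FR3}, consider
\[
\tilde s=e^{-iV/\hbar}\,\TT^{-1}s_0\TT\,e^{iV/\hbar}\qquad\text{on }\pol(X)((\hbar))[[\lambda]].
\]
Given local functionals $F_1,\dots,F_m$, apply (Q1) to $V+\sum_j\epsilon_jF_j$, where $\epsilon_j$ is a square-zero parameter of degree $-|F_j|$. The coefficient of $\epsilon_1\cdots\epsilon_m$ shows that $\tilde s$ is defined and equals $\hat s_V+\frac i\hbar W$, where
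\begin{equation}\label{eq:shat}
\hat s_V(F_1\cdots F_m)=\sum_{\emptyset\neq I\subset\{1,\dots,m\}}\pm(-i\hbar)^{|I|-1}\,\ell_{|I|}\big((F_i)_{i\in I}\big)\prod_{j\notin I}F_j .
\end{equation}

By (Q2), the coefficients of $\hat s_V$ preserve every $\pol_m(U)$. Also by (Q2), $\ell_k$ vanishes when two arguments have disjointly supported densities, which gives \eqref{eq:leibniz}. For the same reason, changing $\Vcal$ outside $O$ does not change $\hat s_V$ on $\pol(O)$. These restrictions therefore fit together as $O$ grows, and they define the quantum BV operator $\hat s$. Modulo $\hbar$, only the terms with $|I|=1$ remain, and $\ell_1=\{S_0+V,-\}$. So $\hat s=\Qcal_S$ modulo $\hbar$.

Finally, $\tilde s^2=0$ because $s_0^2=0$, and $W^2=0$ because $W$ is odd. Applying $\tilde s^2$ to $1$ gives $\hat s_VW=0$. For $F\in\pol(O)$, property (Q3) lets us apply \eqref{eq:leibniz} to $WF$, which gives $\hat s_V(WF)=-W\hat s_VF$. Hence
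\[
0=\tilde s^2F=\hat s_V^2F+\tfrac i\hbar\big(\hat s_V(WF)+W\hat s_VF\big)=\hat s^2F.\qedhere
\]
\end{proof}

The equation $\hat s=\Qcal_S-i\hbar\Delta$ defines $\Delta$. On a local functional it gives $\Delta F=\frac{d}{d\mu}A(V+\mu F)|_{\mu=0}$, the renormalized BV Laplacian of \cite{FR3,GR22}. The $\ell_k$ are the $L_\infty$ brackets studied in \cite{Froeb,BDFR}.

\subsection{Extending the differential to multilocal functionals}\label{sec:ext}

Let $\sigma$ be a coefficient of $\hat s$, and fix a tuple of densities $\alpha$. By \eqref{eq:shat} and (Q2), for products $h$ we have a finite sum
\begin{equation}\label{eq:ext}
\sigma F_{h,\alpha}=\sum_tF_{B_th,\,\beta^t}.
\end{equation}
Here $B_t$ is a differential operator followed by restriction to a partial diagonal. The tuple $\beta^t$ is no longer than $\alpha$, and its entries are supported in $\bigcup_j\supp\alpha_j$. The right side of \eqref{eq:ext} makes sense for every $h$, and we want to use it as a definition. The next lemma shows that it respects all linear relations among the $F_{h,\alpha}$. Its proof adapts the argument for injectivity of multiplication in \cite[\S3.2]{FR3}.

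We use three standard facts \cite[Chapters 50--51]{Treves}. Hausdorff quotients of $C^\infty(X)^N$ are nuclear Fr\'echet spaces. The completed tensor power $C^\infty(X)^{\ot k}$ is $C^\infty(X^k)$. If a family of continuous linear forms separates the points of a nuclear Fr\'echet space $Y$, then their tensor products separate the points of $Y^{\ot k}$, because the projective and injective tensor products agree.

\begin{lemma}\label{lem:ext}
Let $u:\pol(X)\to\CC$ be linear. Suppose that for each $k$-tuple $\alpha$ there is a continuous linear form $u_\alpha$ on $C^\infty(X^k)$ with $u_\alpha(h)=u(F_{h,\alpha})$ for products $h$. Then any finite relation $\sum_rF_{h_r,\alpha^r}=0$ implies $\sum_ru_{\alpha^r}(h_r)=0$.
\end{lemma}

\begin{proof}
The reduction of Section~\ref{sec:mloc} does not change the value of $u_\alpha(h)$: this is clear for products, and follows in general by continuity. So we may assume that the densities $\gamma_1,\dots,\gamma_N$ occurring in the relation are reduced and homogeneous. Let $Y$ be the space of local functionals $\sum_b\int f_b\gamma_b$. It is a Hausdorff quotient of $C^\infty(X)^N$, since evaluation at a field is continuous.

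The terms of the relation with $k$ factors determine an element $y_k\in Y^{\ot k}$, which can be evaluated on $k$ fields. The continuous multilinear form $u(F_1\cdots F_k)$ on $Y$ determines a linear form $u_k$ on $Y^{\ot k}$. In this notation,
\begin{equation}\label{eq:rel}
\sum_ky_k(\phi,\dots,\phi)=0\quad\text{for all }\phi,
\end{equation}
and $\sum_ru_{\alpha^r}(h_r)=\sum_ku_k(y_k)$. Neither sum changes if we replace each $y_k$ by its graded symmetrization. Having done so, we show that every $y_k$ vanishes.

Otherwise, let $k$ be maximal with $y_k\neq0$. By \eqref{eq:rel}, $k\geq1$. Differentiate $y_k(\phi_1,\dots,\phi_k)$ once in each $\phi_j$, in a direction $\psi_j$. After integration by parts, this mixed derivative is
\[
\int_{X^k}\big\langle\kappa(\jet\phi_1(x_1),\dots,\jet\phi_k(x_k)),\ \psi_1(x_1)\otimes\dots\otimes\psi_k(x_k)\big\rangle,
\]
where $\kappa$ depends smoothly on finite jets. Now differentiate \eqref{eq:rel} along $\psi_1,\dots,\psi_k$ with pairwise disjoint supports. Any term in which two derivatives fall on the same density vanishes. What remains is $k!$ times the mixed derivative at $(\phi,\dots,\phi)$. Thus $\kappa(\jet\phi(x_1),\dots,\jet\phi(x_k))=0$ whenever the $x_j$ are distinct.

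A single field can have arbitrary jets at distinct points, and tuples of distinct points are dense. So $\kappa=0$. Since $y_k$ vanishes when any $\phi_j=0$, integrating the mixed derivative shows that $y_k(\phi_1,\dots,\phi_k)=0$ for all fields. The components of evaluations separate the points of $Y$, so $y_k=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mloc}
Formula \eqref{eq:ext} extends $\hat s$ to $\mloc(X)[[\hbar,\lambda]]$, and Lemma~\ref{lem:pol} holds with $\mloc$ in place of $\pol$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ext} to each component of $u(F)=(\sigma F)(\phi)$, for every field $\phi$. It shows that \eqref{eq:ext} defines an operator on $\mloc(X)$, and the formula shows that this operator preserves each $\mloc_m(U)$. It remains to check \eqref{eq:leibniz} and the identities $\hat s^2=0$ and $\hat s=\Qcal_S$ modulo $\hbar$. Apply any of them to functionals $F_{h,\alpha}$, take a coefficient, and evaluate at a field. Both sides are continuous in each $h$, and they agree on products by Lemma~\ref{lem:pol}. So they agree.
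\end{proof}

\subsection{The factorization algebra of quantum observables}

Power series are formed in each cohomological degree. Direct sums of complete modules are completed, so the \v{C}ech complex of $\Obs^q$ is $\check C[[\hbar,\lambda]]$, where $\check C$ is that of $\mloc$.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
By Lemma~\ref{lem:mloc}, multiplication makes $\Obs^q$ a prefactorization algebra. By Lemma~\ref{lem:functionals} and Proposition~\ref{prop:descent}, $(\check C,\partial)$ is acyclic for every Weiss cover. Since $\partial$ acts on each coefficient separately, $(\check C[[\hbar,\lambda]],\partial)$ is acyclic too. So $\Obs^q$ is a strict factorization algebra.

Proposition~\ref{prop:descent} also shows that $(\check C,\partial+s_0)$ is acyclic. As $\hat s=s_0$ modulo $(\hbar,\lambda)$, we can solve for a primitive of any $(\partial+\hat s)$-cocycle one order at a time. So $\Obs^q$ is also a homotopy factorization algebra. The same proof applies to $\pol$, using Lemma~\ref{lem:pol} in place of Lemma~\ref{lem:mloc}.
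\end{proof}

\begin{rem}
The direct sums have to be completed for the statement to hold. The bounded opens form a Weiss cover of $\RR^n$, and a series whose coefficients have supports tending to infinity is not a finite sum of series with bounded support. To work with ordinary direct sums, one can use the filtered family $\Fcal_m(U)=\bigcup_{O\Subset U}\mloc_m(O)[[\hbar,\lambda]]$ instead. It inherits cutoffs and the local differential $\hat s$, so Proposition~\ref{prop:descent} applies to it directly.
\end{rem}

\begin{thebibliography}{BDFR22}

\bibitem[BD08]{BreDue}
F.~Brennecke and M.~D\"utsch, \emph{Removal of violations of the master Ward identity in perturbative QFT}, Rev. Math. Phys. \textbf{20} (2008), 119--151.

\bibitem[BDF09]{BDF}
R.~Brunetti, M.~D\"utsch, and K.~Fredenhagen, \emph{Perturbative algebraic quantum field theory and the renormalization groups}, Adv. Theor. Math. Phys. \textbf{13} (2009), 1541--1599.

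\bibitem[BDFR22]{BDFR}
R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, and K.~Rejzner, \emph{Unitary, anomalous master Ward identity and its connections to the Wess--Zumino condition, BV formalism and $L_\infty$-algebras}, arXiv:2210.05908.

\bibitem[CG17]{CoGw}
K.~Costello and O.~Gwilliam, \emph{Factorization algebras in quantum field theory. Vol.~1}, New Mathematical Monographs, vol.~31, Cambridge University Press, 2017.

\bibitem[EM54]{EM}
S.~Eilenberg and S.~Mac Lane, \emph{On the groups $H(\Pi,n)$, II: Methods of computation}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem[FR12]{FR}
K.~Fredenhagen and K.~Rejzner, \emph{Batalin--Vilkovisky formalism in the functional approach to classical field theory}, Comm. Math. Phys. \textbf{314} (2012), 93--127.

\bibitem[FR13]{FR3}
K.~Fredenhagen and K.~Rejzner, \emph{Batalin--Vilkovisky formalism in perturbative algebraic quantum field theory}, Comm. Math. Phys. \textbf{317} (2013), 697--725.

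\bibitem[Fr\"o19]{Froeb}
M.~B. Fr\"ob, \emph{Anomalies in time-ordered products and applications to the BV--BRST formulation of quantum gauge theories}, Comm. Math. Phys. \textbf{372} (2019), 281--341.

\bibitem[GR20]{GR20}
O.~Gwilliam and K.~Rejzner, \emph{Relating nets and factorization algebras of observables: free field theories}, Comm. Math. Phys. \textbf{373} (2020), 107--174.

\bibitem[GR22]{GR22}
O.~Gwilliam and K.~Rejzner, \emph{The observables of a perturbative algebraic quantum field theory form a factorization algebra}, arXiv:2212.08175.

\bibitem[Hol08]{H}
S.~Hollands, \emph{Renormalized quantum Yang--Mills fields in curved spacetime}, Rev. Math. Phys. \textbf{20} (2008), 1033--1172; arXiv:0705.3340.

\bibitem[Tr\`e67]{Treves}
F.~Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\bibitem[Wei99]{Weiss}
M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

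\end{thebibliography}

\end{document}
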